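# The Euler equation with rough Kraichnan noise: a stability result and Wong–Zakai approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euler equation on the two-dimensional torus, with vorticity in $L^p$, $p\ge2$, transported by a Kraichnan noise of spatial regularity $\alpha\in(0,1)$. For such a noise, the Stratonovich form of the equation is only formal. First, for $\alpha<1-1/p$, two processes that almost satisfy the Itô form are shown to be close. Secondly, an entropy bound for a tagged particle shows that solutions driven by a rough Ornstein–Uhlenbeck field almost satisfy the Itô form. Together these results give a Wong–Zakai theorem with a polynomial rate. No ultraviolet cutoff is needed, and no relation is imposed between the viscosity and the correlation time.

## 1. Introduction and main results

In [9], Flandoli and Pappalettera study the vorticity equation
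$$\partial_t\omega+(u+v^\tau)\cdot\nabla\omega=0,\qquad u=K\omega:=\nabla^\perp\Delta^{-1}\omega,$$
on the torus. Here $v^\tau=\sum_k\eta_k(t)\sigma_k(x)$ is a divergence-free field whose amplitudes are Ornstein–Uhlenbeck processes with correlation time $\tau$. They assume that the vorticity is bounded and that $\sum_k\|\nabla^2\sigma_k\|_\infty<\infty$. As $\tau\to0$, they obtain the Stratonovich equation
$$d\omega+u\cdot\nabla\omega\,dt+\sum_k\sigma_k\cdot\nabla\omega\circ dW_k=f\,dt,\tag{1.1}$$
with $f=0$. Theorems of this kind go back to Wong and Zakai [22] and are the usual justification of transport noise. For fluid equations with regular noise or with a fixed viscosity, see also [5, 6, 7, 10].

Much of the recent interest in (1.1) concerns noises that these theorems exclude. Without noise, a vorticity in $L^p$ and a force in $L^1_tL^p_x$ need not determine the solution [20]. Coghi and Maurelli [3] proved that a *rough* Kraichnan noise, which is only Hölder continuous in space, gives pathwise uniqueness. Their result was extended in [1, 16], and the torus is studied in [18]. In this theory the Itô form of (1.1) is taken as the definition. The absence of a rigorous Stratonovich formulation is noted in [3] and, even for the linear equation, in [12, Section 2].

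It is therefore natural to ask whether this Itô equation describes a fluid stirred by a rough field with a short correlation time. For a passive scalar, Fannjiang [8] proved convergence for fields truncated at a frequency $L$, under a condition that reads $\tau^{1/2}L^{2-\alpha-z/2}\to0$ in the notation below. Such a field is smooth on the distance $\sqrt\tau$ travelled in one correlation time. On transport by rough Ornstein–Uhlenbeck flows, see also [2] and the recent preprint [23]. For the Euler equation the question has, to our knowledge, remained open. We answer it affirmatively.

Let $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$ carry the normalized Lebesgue measure, with bilinear pairing $\langle\cdot,\cdot\rangle$ and norms $\|\cdot\|_r$. Split $\mathbb Z^2_0=\mathbb Z^2\setminus\{0\}$ as $\mathbb Z^2_+\sqcup(-\mathbb Z^2_+)$, and fix $T>0$.

**Hypothesis 1.** *We have $\alpha\in(0,1)$ and, for $k\in\mathbb Z^2_+$,*
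$$\sigma_k(x)=\sqrt2\,\frac{k^\perp}{|k|^{2+\alpha}}\cos(k\cdot x),\qquad \sigma_{-k}(x)=\sqrt2\,\frac{k^\perp}{|k|^{2+\alpha}}\sin(k\cdot x).$$
*The $W_k$, $k\in\mathbb Z^2_0$, are independent Brownian motions for a filtration $(\mathcal F_t)$ satisfying the usual conditions.*

**Hypothesis 2.** *We have $p\in[2,\infty)$. The data $\omega_0$ and $f$ are deterministic, have zero spatial mean, and satisfy*
$$\|\omega_0\|_p+\|f\|_{L^1(0,T;L^p)}+\|f\|_{L^2(0,T;H^{-1})}\le M.$$

The argument has two parts.

*(a)* We measure how far a process is from solving the Itô form of (1.1), and show that this quantity controls the distance between velocities (Theorem 1.1).

*(b)* We show that this quantity is small for the time-correlated equation (Theorem 1.2). This is the main step.

Write $D_k=\sigma_k\cdot\nabla$, and set
$$\kappa_N=\tfrac14\sum_{|k|>N}|k|^{-2-2\alpha},\qquad\kappa=\kappa_0 .$$
Let $\mathcal A$ be the class of adapted, weakly continuous, mean-zero $L^p$-valued processes $\omega$ that start from $\omega_0$ and satisfy $\sup_t\|\omega_t\|_p\le M$ almost surely. For $\omega\in\mathcal A$, $u=K\omega$ and smooth $\varphi$, define the *defect*
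$$R^\omega_t(\varphi)=\langle\omega_t-\omega_0,\varphi\rangle-\int_0^t\big[\langle\omega_s,u_s\cdot\nabla\varphi+\kappa\Delta\varphi\rangle+\langle f_s,\varphi\rangle\big]ds-\sum_k\int_0^t\langle\omega_s,D_k\varphi\rangle\,dW_k .$$
For a real process $I$, put $\|I\|_*=(E\sup_{t\le T}|I_t|^2)^{1/2}$, and let
$$\mathcal N[\omega]=\sup\{\|R^\omega(\varphi)\|_*:\ \|\varphi\|_{C^4}\le1\}.$$
A *solution of (1.1)* is a process $\omega\in\mathcal A$ with $\mathcal N[\omega]=0$. This is the usual Itô formulation.

**Theorem 1.1.** *Assume Hypotheses 1 and 2, with $\alpha<1-1/p$, and let $\delta_1=\frac18\min(\alpha,\frac14)$. Then, for all $\omega,\omega'\in\mathcal A$,*
$$E\sup_{t\le T}\|K\omega_t-K\omega'_t\|_2^2\le C\big(\mathcal N[\omega]+\mathcal N[\omega']\big)^{\delta_1}.$$

We now introduce the approximations. Fix $z\in[0,2\alpha)$. For $\tau\in(0,1]$, put $\tau_k=\tau|k|^{-z}$ and let $\eta_k$ be the stationary solution of
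$$\tau_k\,d\eta_k=-\eta_k\,dt+dW_k.\tag{1.2}$$
Thus the variables $\sqrt{2\tau_k}\,\eta_k(0)$ are independent, $\mathcal F_0$-measurable standard Gaussians. For $L\in[1,\infty]$ and $\nu\in(0,1]$, let $\omega^{\tau,\nu,L}$ solve
$$\partial_t\omega+(u+v)\cdot\nabla\omega=\nu\Delta\omega+f,\qquad u=K\omega,\qquad v=\sum_{|k|\le L}\eta_k\sigma_k,\tag{1.3}$$
with initial value $\omega_0$. Denote its velocity by $u^{\tau,\nu,L}$.

The main case is $L=\infty$, in which $v$ is Hölder continuous in space with any exponent below $\alpha-z/2$. For $z=0$ all modes have the same correlation time. The choice $\alpha=z=2/3$ gives Kolmogorov's exponents.

**Theorem 1.2.** *Assume Hypotheses 1 and 2, and let $\delta_0=\alpha(2\alpha-z)/192$. For all $\tau,\nu\in(0,1]$ and $L\in[1,\infty]$, we have $\omega^{\tau,\nu,L}\in\mathcal A$ and*
$$\mathcal N[\omega^{\tau,\nu,L}]\le C\big(\tau^{\delta_0}+\nu+L^{-\alpha}\big).$$

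The two statements combine into our main result.

**Theorem 1.3.** *Assume Hypotheses 1 and 2, with $\alpha<1-1/p$. Then (1.1) has a unique solution $\omega\in\mathcal A$, and $u=K\omega$ satisfies*
$$E\sup_{t\le T}\|u^{\tau,\nu,L}_t-u_t\|_2^2\le C\big(\tau^{\delta_0}+\nu+L^{-\alpha}\big)^{\delta_1}.\tag{1.4}$$
*Moreover, for smooth $\varphi$, as $(\tau,\nu,1/L)\to0$ in any manner,*
$$\int_0^\cdot\langle\omega^{\tau,\nu,L}_s,v_s\cdot\nabla\varphi\rangle\,ds\ \longrightarrow\ \sum_k\int_0^\cdot\langle\omega_s,D_k\varphi\rangle\,dW_k+\kappa\int_0^\cdot\langle\omega_s,\Delta\varphi\rangle\,ds\tag{1.5}$$
*in the norm $\|\cdot\|_*$.*

Because the constant does not depend on $\nu$, the viscosity may be removed first. This needs no uniqueness theorem for the inviscid time-correlated equation.

**Corollary 1.4.** *In the setting of Theorem 1.3, fix $\tau$ and $L\le\infty$. The laws of $(u^{\tau,\nu,L},u,v)$, $\nu\in(0,1]$, are tight on $C([0,T];L^2)^2\times L^2(0,T;L^2)$. If $(\bar u^\tau,\bar u,\bar v)$ is a limit in law along a sequence $\nu\to0$, then $\operatorname{curl}\bar u^\tau$ is a weak solution of (1.3) with $\nu=0$ and field $\bar v$, and*
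$$E\sup_{t\le T}\|\bar u^\tau_t-\bar u_t\|_2^2\le C\big(\tau^{\delta_0}+L^{-\alpha}\big)^{\delta_1}.$$

Section 2 collects facts on the noise and on (1.3). Section 3 proves Theorem 1.1, and Section 4 proves the remaining statements. Appendix A lists the classical inequalities we use. Appendix B contains a Fourier computation needed in Section 3.

*Remark 1.5.* To locate the difficulty, take $z=0$. The classical corrector expansion treats the modes $|k|\ll\tau^{-1/2}$. The modes $|k|\gg\tau^{-1/(2\alpha)}$ have negligible amplitude. For $\alpha<1$ a range remains between the two.

For a passive scalar, that range can be controlled by time reversal. For the Euler equation this fails, because $u$ depends on the past of the noise. One could try to absorb $u$ into the noise by Girsanov's theorem, as is done for white noise in [13, 14]. That would require a bound on $u$ in $H^{1+\alpha}$, whereas our bound is in $H^1$.

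We absorb $u$ only *along the path of one tagged particle*. This involves four Fourier modes and the molecular noise, and its cost is governed by the material derivative of $u$.

*Remark 1.6.* We claim no novelty for the well-posedness of (1.1) or for the passive case. The coercivity behind Theorem 1.1 is due to Coghi and Maurelli [3]; see [12] for its Fourier form and [18] for the torus. Lemma 4.3 is an instance of the forward–backward martingale method of Lyons and Zheng [19], in the spirit of [17]. Transferring an equilibrium estimate by relative entropy is standard in hydrodynamic limits [15]. Section 4.4 is a perturbed test function computation, as in [8]. The new ingredient is Lemma 4.5.

*Remark 1.7.* The exponents $\delta_0$ and $\delta_1$ have not been optimized. We do not treat $p<2$ or the whole plane. Bounded data satisfy Hypothesis 2 for every $p$, so for them Theorem 1.3 covers all $\alpha\in(0,1)$.

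Throughout, $c$ and $C$ denote positive constants depending only on $\alpha,z,p,M,T$. They never depend on $\tau$, $\nu$ or $L$.

## 2. The approximating equation

### 2.1. The noise

If $J\subset\mathbb Z^2_0$ is defined by a condition on $|k|$, pairing $k$ with $-k$ gives
$$\sum_{k\in J}\sigma_k(x)\otimes\sigma_k(y)=\sum_{k\in J}\frac{k^\perp\otimes k^\perp}{|k|^{4+2\alpha}}\,e^{ik\cdot(x-y)}.\tag{2.1}$$
The set $J$ is invariant under $k\mapsto k^\perp$, and $\sigma_k\cdot\nabla\sigma_k=0$. Hence
$$\sum_{|k|>N}\sigma_k\otimes\sigma_k=2\kappa_N\,\mathrm{Id},\qquad \frac12\sum_{|k|>N}D_k^2=\kappa_N\Delta,\qquad\sum_{|k|=1}\sigma_k\otimes\sigma_k=2\,\mathrm{Id}.\tag{2.2}$$
By the Cauchy–Schwarz inequality,
$$\sum_{|k|>N}\langle\zeta,D_k\psi\rangle^2\le2\kappa_N\|\zeta\|_2^2\|\nabla\psi\|_2^2 .\tag{2.3}$$
Note that $\kappa_N\le CN^{-2\alpha}$ for $N\ge1$. We set
$$\gamma=\frac{2\alpha-z}4,\qquad v^{>N}=\sum_{N<|k|\le L}\eta_k\sigma_k,\qquad y_k=\tau_k\eta_k .$$
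The Gaussian variable $y_k(t)$ has variance $\tau_k/2\le\tau$.

**Lemma 2.1.** *For $r\ge1$, $N\ge\frac12$ and $t\le T$,*
$$\big(E\|v^{>N}_t\|_\infty^r\big)^{1/r}\le C_r\,\tau^{-1/2}N^{-\gamma},\qquad E\sup_{s\le T}|y_k(s)|^4\le C\tau.\tag{2.4}$$
*The case $N=\frac12$ bounds $v$ itself.*

*Proof.* At each point, the Gaussian vector $(-\Delta)^{\gamma/2}v_t^{>N}$ has second moment at most
$$\tau^{-1}\sum_{|k|>N}|k|^{-2-2\gamma}\le C\tau^{-1}N^{-2\gamma}.$$
The first bound follows from the equivalence of Gaussian moments and the embedding $H^{\gamma,r}\subset L^\infty$ for $r>2/\gamma$.

By scaling, $E\sup|y_k|^4\le C\tau_k^2$ on any interval of length $\tau_k$. At most $1+T/\tau_k$ such intervals cover $[0,T]$, which gives the second bound. ∎

### 2.2. Existence and uniqueness of the solution

We say that (1.3) is in the *smooth case* if $L<\infty$ and $\omega_0,f$ are smooth.

**Proposition 2.2.** *Equation (1.3) has almost surely a unique solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$. It is adapted, and*
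$$\sup_{t\le T}\|\omega_t\|_p\le M,\qquad\nu\int_0^T\|\nabla\omega_t\|_2^2\,dt\le M^2.\tag{2.5}$$
*For fixed $\nu$, it depends continuously in $C([0,T];L^2)$ on $(\omega_0,f,v)\in L^2\times L^1_tL^2_x\times L^2_tL^\infty_x$. In the smooth case it is $C^1$ in time and smooth in space.*

*Proof.* The smooth case is the classical two-dimensional Navier–Stokes theory, applied pathwise. Since $u+v$ is divergence free, (2.5) follows from the $L^p$ and $L^2$ energy estimates.

The difference $\zeta=\omega-\omega'$ of two solutions satisfies
$$\frac d{dt}\|\zeta\|_2^2+\nu\|\nabla\zeta\|_2^2\le\frac C\nu\Big(\|\omega'\|_4^2\|\zeta\|_2^2+\|v-v'\|_\infty^2\Big)+C\|f-f'\|_2,$$
and $\int_0^T\|\omega'\|_4^2\,dt\le C/\nu$. Gronwall's lemma gives uniqueness and continuous dependence.

For the general case, mollify $\omega_0$ and $f$, which does not increase $M$, and truncate $v$. The truncations converge by Lemma 2.1, so the corresponding solutions converge as well. ∎

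## 3. An energy analysis of the limit equation

We compare two processes in $H^{-1}$, as in [3]. The defects are small only against smooth test functions, so this norm has to be truncated at a finite frequency.

### 3.1. The action of the noise on Fourier multipliers

For $k,\xi\in\mathbb Z^2_0$, put
$$j(k,\xi)=\frac{(k^\perp\cdot\xi)^2}{|k|^{4+2\alpha}},\qquad\mathcal Jm(\xi)=\sum_kj(k,\xi)\big(m(\xi+k)-m(\xi)\big).$$
Since $j(-\xi,\xi)=0$, the value $m(0)$ plays no role, and we set it to zero. Write $e_\xi(x)=e^{i\xi\cdot x}$ and $\hat\zeta(\xi)=\langle\zeta,e_{-\xi}\rangle$. By (2.1) and (2.2),
$$\sum_k|\langle\zeta,D_ke_{-\xi}\rangle|^2=\sum_kj(k,\xi)|\hat\zeta(\xi-k)|^2,\qquad\sum_kj(k,\xi)=2\kappa|\xi|^2.$$
Also $j(k,\xi+k)=j(k,\xi)$. Thus, for finitely supported $m$ and real mean-zero $\zeta\in L^2$,
$$\sum_\xi m(\xi)\Big(\sum_k|\langle\zeta,D_ke_{-\xi}\rangle|^2-2\kappa|\xi|^2|\hat\zeta(\xi)|^2\Big)=\sum_\xi\mathcal Jm(\xi)\,|\hat\zeta(\xi)|^2.\tag{3.1}$$

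Fix a smooth radial $\chi:\mathbb R^2\to[0,1]$ that equals $1$ on $\{|\xi|\le1\}$ and $0$ on $\{|\xi|\ge2\}$. Let $m_\Lambda(\xi)=|\xi|^{-2}\chi(\xi/\Lambda)$. The following estimate is proved in Appendix B.

**Lemma 3.1.** *For all $\Lambda\ge1$ and $\xi\in\mathbb Z^2_0$,*
$$\mathcal Jm_\Lambda(\xi)\le-c|\xi|^{-2\alpha}+C|\xi|^{-2}+C\Lambda^{-2\alpha}.$$

### 3.2. Proof of Theorem 1.1

Put $u=K\omega$, $u'=K\omega'$, and
$$\zeta=\omega-\omega',\qquad w=u-u',\qquad F=u\cdot\nabla u-u'\cdot\nabla u'=w\cdot\nabla u+u'\cdot\nabla w.$$
The norms $\|\zeta\|_2$, $\|w\|_{H^1}$ and $\|F\|_{4/3}$ are bounded by $C$. It therefore suffices to prove the bound $C\rho^{\delta_1}$ for every $\rho\in(0,1]$ with $\rho\ge\mathcal N[\omega]+\mathcal N[\omega']$.

Choose $\Lambda=\rho^{-1/8}$ and set
$$r_t(\xi)=R_t^\omega(e_{-\xi})-R^{\omega'}_t(e_{-\xi}),\qquad r^*=\max_{0<|\xi|\le2\Lambda}\,\sup_{t\le T}|r_t(\xi)|.$$
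There are $O(\Lambda^2)$ frequencies in this maximum, and $\|e_\xi\|_{C^4}\le C\Lambda^4$ for each of them. Hence
$$E(r^*)^2\le C\Lambda^{10}\rho^2=C\Lambda^{-6}.\tag{3.2}$$

The corrected coefficients $\zeta^\sharp(\xi)=\hat\zeta(\xi)-r(\xi)$ start from zero and satisfy
$$d\zeta^\sharp(\xi)=-\big(\widehat{\operatorname{curl}F}(\xi)+\kappa|\xi|^2\hat\zeta(\xi)\big)dt+\sum_k\langle\zeta,D_ke_{-\xi}\rangle\,dW_k.\tag{3.3}$$
We apply Itô's formula to $\mathcal E=\sum_\xi m_\Lambda(\xi)|\zeta^\sharp(\xi)|^2$. The drift in (3.3) is bounded by $C|\xi|^2$, so replacing $\zeta^\sharp$ by $\hat\zeta$ in the drift of $\mathcal E$ costs at most $C\Lambda^2r^*$. Let $S$ be the Fourier multiplier $\chi(\cdot/\Lambda)$. Using (3.1), we obtain
$$\mathcal E_t\le\int_0^t\Big(\sum_\xi\mathcal Jm_\Lambda(\xi)|\hat\zeta(\xi)|^2-2\langle Sw,F\rangle\Big)ds+C\Lambda^2r^*+\mathcal M_t,\tag{3.4}$$
where
$$\mathcal M_t=2\sum_k\int_0^t\langle\zeta,D_k\Psi\rangle\,dW_k,\qquad\Psi=\sum_\xi m_\Lambda(\xi)\zeta^\sharp(\xi)e_\xi .$$
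Since $\|\nabla\Psi\|_2^2\le\mathcal E$, (2.3) gives $d[\mathcal M]\le C\mathcal E\,dt$. Also $E\sup_t\mathcal E_t<\infty$, so $\mathcal M$ is a square-integrable martingale.

By Lemma 3.1, the sum in (3.4) is at most
$$-c\|w\|^2_{H^{1-\alpha}}+C\|w\|_2^2+C\Lambda^{-2\alpha}.$$
For the nonlinear term, we use $\langle w,u'\cdot\nabla w\rangle=0$ and (A.1):
$$|\langle Sw,F\rangle|\le\|\nabla u\|_p\|w\|^2_{2p/(p-1)}+\|(1-S)w\|_4\|F\|_{4/3}\le C\|w\|^2_{H^{1/p}}+C\Lambda^{-1/2}.$$
Because $1/p<1-\alpha$, interpolation lets us absorb the $H^{1/p}$ term, at the cost of a multiple of $\|w\|_2^2$. With $a=\min(2\alpha,\frac12)$, we arrive at
$$\mathcal E_t\le C\int_0^t\|w_s\|_2^2\,ds+C\Lambda^{-a}+C\Lambda^2r^*+\mathcal M_t.\tag{3.5}$$
On the other hand, the bound on $\|\zeta\|_2$ gives
$$\|w_t\|_2^2\le2\mathcal E_t+C\Lambda^2(r^*)^2+C\Lambda^{-2}.\tag{3.6}$$

By (3.2), (3.5), (3.6) and Gronwall's lemma, $\sup_tE\mathcal E_t\le C\Lambda^{-a}$. Doob's inequality then gives $E\sup_t|\mathcal M_t|\le C\Lambda^{-a/2}$. Taking suprema in (3.5) and (3.6), we conclude that
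$$E\sup_{t\le T}\|w_t\|_2^2\le C\Lambda^{-a/2}=C\rho^{\delta_1}.\qquad∎$$

## 4. Wong–Zakai approximations

### 4.1. Preliminary reductions

Until Section 4.5, $\omega$ stands for $\omega^{\tau,\nu,L}$, and $u=K\omega$.

It is enough to prove Theorem 1.2 in the smooth case. Indeed, the approximations in Proposition 2.2 are bounded and converge in probability in $C([0,T];L^2)$. By (2.3), their defects converge in $\|\cdot\|_*$ for each $\varphi$.

So assume that we are in the smooth case. Fix $\varphi$ with $\|\varphi\|_{C^4}\le1$, and let $1\le N\le L$. By (1.3) and (2.2),
$$R^\omega_t(\varphi)=\nu\int_0^t\langle\omega,\Delta\varphi\rangle\,ds+I^{\rm high}_t+I^{\rm low}_t-I_t^{\rm tail},\tag{4.1}$$
where
$$I_t^{\rm high}=\int_0^t\langle\omega,v^{>N}\cdot\nabla\varphi\rangle\,ds,$$
$$I_t^{\rm low}=\sum_{|k|\le N}\Big(\int_0^t\langle\omega,D_k\varphi\rangle(\eta_k\,ds-dW_k)-\frac12\int_0^t\langle\omega,D_k^2\varphi\rangle\,ds\Big),$$
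$$I_t^{\rm tail}=\sum_{|k|>N}\int_0^t\langle\omega,D_k\varphi\rangle\,dW_k+\kappa_N\int_0^t\langle\omega,\Delta\varphi\rangle\,ds.$$
Doob's inequality and (2.3) give
$$\|I^{\rm tail}\|_*\le CN^{-\alpha}.\tag{4.2}$$
Two estimates remain.

**Proposition 4.1.** *We have $\|I^{\rm high}\|_*\le CN^{-\alpha}$.*

**Proposition 4.2.** *If $N\le\tau^{-1/16}$, then $\|I^{\rm low}\|_*\le CN^2\tau^{\gamma/16}$.*

The first bound is uniform in $\tau$, although $v^{>N}$ has size $\tau^{-1/2}$ for fixed $N$. We begin with its analogue for a particle that does not feel $u$.

### 4.2. A passive particle

We take the product of the probability space with a second one, carrying a uniform point $X_0\in\mathbb T^2$ and an independent planar Brownian motion $B$. We write $E'$ for expectation on the second factor and $\mathbf E=EE'$. The filtration at time $t$ is enlarged by $X_0$ and $B|_{[0,t]}$.

Let $\eta=(\eta_k)_{|k|\le L}$ and $W=(W_k)_{|k|\le L}$, and define $Y$ by
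$$dY=\sum_{|k|\le L}\eta_k\sigma_k(Y)\,dt+\sqrt{2\nu}\,dB,\qquad Y_0=X_0.\tag{4.3}$$
The noise in (1.2) and (4.3) is additive, so these equations are uniquely solvable for arbitrary continuous driving paths. This defines a measurable map $\Phi$ such that
$$(\eta,Y)=\Phi(X_0,\eta(0),W,B).$$
Let $Q$ be the law of $(\eta,Y)$, and consider the path functional
$$Z_t(\eta,Y)=\sum_{N<|k|\le L}\int_0^t\eta_k(s)\,D_k\varphi(Y_s)\,ds.$$

**Lemma 4.3.** *Let $\Sigma^2=2\kappa_NT\|\nabla\varphi\|_\infty^2$, which we may assume positive. Then*
$$\int\exp\Big(\frac{\sup_{t\le T}|Z_t|^2}{16\,\Sigma^2}\Big)dQ\le5.$$

*Proof.* Put $\check\eta_s=\eta_{T-s}$ and $\check Y_s=Y_{T-s}$. A stationary Ornstein–Uhlenbeck process is reversible. Hence
$$\check W_k(s)=\tau_k\big(\check\eta_k(s)-\check\eta_k(0)\big)+\int_0^s\check\eta_k(r)\,dr$$
defines independent Brownian motions for the filtration of $\check\eta$.

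For fixed paths $(\eta,B)$, the process $Y-\sqrt{2\nu}B$ solves an ordinary differential equation with a spatially smooth, divergence-free field. So $Y_0\mapsto Y_T$ preserves Lebesgue measure, and $Y_T$, $B$, $\eta$ are independent. It follows that the $\check W_k$ remain Brownian motions for the filtration
$$\check{\mathcal F}_s=\sigma\big(Y_T,\,B,\,\check\eta|_{[0,s]}\big).$$
Solving the differential equation backwards shows that $\check Y$ is adapted to this filtration.

Write $\psi_k=D_k\varphi$. The equations for $\eta_k$ and $\check\eta_k$ give two expressions for the same integral:
$$\int_0^t\eta_k\psi_k(Y)\,ds=\int_0^t\psi_k(Y)\,dW_k-\tau_k\int_0^t\psi_k(Y)\,d\eta_k,$$
$$\int_0^t\eta_k\psi_k(Y)\,ds=\int_{T-t}^T\psi_k(\check Y)\,d\check W_k-\tau_k\int_{T-t}^T\psi_k(\check Y)\,d\check\eta_k .$$
Comparing Riemann sums, we see that the integrals against $d\eta_k$ and $d\check\eta_k$ add up to $-[\psi_k(Y),\eta_k]_t$. This bracket vanishes, since $B$ and $W_k$ are independent. Therefore
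$$2Z_t=\mathcal M_t+\check{\mathcal M}_T-\check{\mathcal M}_{T-t},$$
where $\mathcal M=\sum\int_0^\cdot\psi_k(Y)\,dW_k$ and $\check{\mathcal M}=\sum\int_0^\cdot\psi_k(\check Y)\,d\check W_k$, both sums running over $N<|k|\le L$.

By (2.2), both martingales have bracket at most $\Sigma^2$. The exponential martingale inequality gives
$$Q\big(\sup|Z|>\lambda\big)\le\mathbf P\big(\sup|\mathcal M|>\lambda\big)+\mathbf P\big(\sup|\check{\mathcal M}|>\lambda/2\big)\le4e^{-\lambda^2/(8\Sigma^2)}.$$
The integral in the statement is thus at most $1+\int_0^\infty4e^xe^{-2x}dx=5$. ∎

### 4.3. The high frequencies

We now follow a particle of the actual fluid:
$$dX=(u+v)(t,X)\,dt+\sqrt{2\nu}\,dB,\qquad X|_{t=0}=X_0.\tag{4.4}$$
The drift is divergence free and does not depend on $(X_0,B)$. Hence, for each realization of the first factor, $X_t$ is uniformly distributed:
$$E'\psi(X_t)=\langle\psi,1\rangle.\tag{4.5}$$
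In particular, (4.5) applies to functions $\psi$ that depend on that realization.

**Step 1: the material derivative.** Let $\mathcal D=\partial_t+(u+v)\cdot\nabla+\nu\Delta$. For $|k|=1$, put $g_k=\frac12\sigma_k\cdot u$. The last identity in (2.2) gives
$$u=\sum_{|k|=1}g_k\sigma_k.\tag{4.6}$$

**Lemma 4.4.** *We have $\sup_t\|g_k(t)\|_{H^1}\le C$ and $E\int_0^T\|\mathcal Dg_k\|_2^2\,dt\le C/\tau$.*

*Proof.* The first bound follows from (2.5). For the second, recall that $K(u\cdot\nabla\omega)=u\cdot\nabla u+\nabla\pi$, where the pressure solves $\Delta\pi=2\det\nabla u$. Applying $K$ to (1.3) gives
$$\mathcal Du=-\nabla\pi+v\cdot\nabla u-K\operatorname{div}(v\omega)+2\nu\Delta u+Kf.$$
We have $\|\nabla\pi\|_2\le CM^2$ by (A.2). The operator $K\operatorname{div}$ is bounded on $L^2$, and $\|\Delta u\|_2=\|\nabla\omega\|_2$.

The terms of $\mathcal Dg_k$ in which a derivative falls on $\sigma_k$ have $L^2$ norm at most $C(\|u\|_4^2+\|v\|_\infty\|u\|_2+\|u\|_{H^1})$. Altogether,
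$$\|\mathcal Dg_k\|_2\le C\big(1+\|v\|_\infty+\nu\|\nabla\omega\|_2+\|f\|_{H^{-1}}\big).$$
We conclude by (2.4), (2.5) and Hypothesis 2. ∎

**Step 2: the entropy bound.** For $|k|=1$, Itô's formula gives
$$g_k(t,X_t)=a_k(t)+\sqrt{2\nu}\,n_k(t),\tag{4.7}$$
where
$$a_k(t)=g_k(0,X_0)+\int_0^t\mathcal Dg_k(s,X_s)\,ds,\qquad n_k(t)=\int_0^t\nabla g_k(s,X_s)\cdot dB_s.$$
Set $\tilde\eta_k=\eta_k+a_k$ for $|k|=1$, and $\tilde\eta_k=\eta_k$ for $1<|k|\le L$.

**Lemma 4.5.** *The law $P$ of $(\tilde\eta,X)$ has relative entropy $H(P\,|\,Q)\le C$.*

*Proof.* By (4.5) and Lemma 4.4,
$$\mathbf E\int_0^T|\dot a_k|^2dt\le\frac C\tau,\qquad\sup_{t\le T}\mathbf E|n_k(t)|^2\le C,\qquad\sup_{t\le T}\mathbf E|a_k(t)|^2\le C.\tag{4.8}$$
The third bound follows from the second and (4.7).

Define
$$\tilde W_k=W_k+\int_0^\cdot(a_k+\tau\dot a_k)\,ds\quad(|k|=1),\qquad\tilde B=B+\sum_{|k|=1}\int_0^\cdot n_k\,\sigma_k(X)\,ds,$$
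and let $\tilde W_k=W_k$ for the other modes. Since $\tau_k=\tau$ when $|k|=1$, equation (1.2) gives
$$\tau_k\,d\tilde\eta_k=-\tilde\eta_k\,dt+d\tilde W_k\qquad\text{for all }|k|\le L.$$
By (4.6) and (4.7), equation (4.4) reads
$$dX=\sum_{|k|\le L}\tilde\eta_k\sigma_k(X)\,dt+\sqrt{2\nu}\,d\tilde B.$$
These are exactly the equations of the passive particle. Consequently
$$(\tilde\eta,X)=\Phi(X_0,\tilde\eta(0),\tilde W,\tilde B).$$

Relative entropy does not increase under $\Phi$, so it suffices to compare the laws of the inputs. Given $X_0$, each $\tilde\eta_k(0)$ with $|k|=1$ is a Gaussian variable of variance $1/(2\tau)$ shifted by the deterministic amount $g_k(0,X_0)$. This shift contributes $\tau\|g_k(0)\|_2^2$ to the entropy. The shifts of $W$ and $B$ are adapted.

The chain rule for entropy, (A.4) and (4.8) therefore give
$$H(P\,|\,Q)\le\sum_{|k|=1}\Big(\tau\|g_k(0)\|_2^2+C\,\mathbf E\int_0^T\big(|a_k|^2+\tau^2|\dot a_k|^2+|n_k|^2\big)dt\Big)\le C.\qquad∎$$

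**Step 3: return to the vorticity.**

*Proof of Proposition 4.1.* Let $Z=Z(\tilde\eta,X)$. Since $N\ge1$, only unshifted modes enter this functional, so
$$Z_t=\int_0^t(v^{>N}_s\cdot\nabla\varphi)(X_s)\,ds.$$
The entropy inequality (A.3), with Lemmas 4.3 and 4.5, yields
$$\mathbf E\sup_{t\le T}|Z_t|^2\le16\,\Sigma^2(C+\log5)\le CN^{-2\alpha}.\tag{4.9}$$

Give the particle the weight $\Theta_t=\omega_0(X_0)+\int_0^tf(s,X_s)\,ds$. For each realization of the first factor,
$$\langle\omega_t,\psi\rangle=E'[\Theta_t\,\psi(X_t)]\qquad\text{for all smooth }\psi.$$
Indeed, by Itô's formula and (4.5), the right-hand side defines a weak solution of the linear equation (1.3) with the given smooth drift $u+v$, and that solution is unique.

It follows that
$$I^{\rm high}_t=E'\int_0^t\Theta_s\,dZ_s=E'\Big[\Theta_tZ_t-\int_0^tZ_s\,f(s,X_s)\,ds\Big].$$
Let $\bar\Theta=|\omega_0(X_0)|+\int_0^T|f(s,X_s)|\,ds$. By (4.5) and Minkowski's inequality, $E'\bar\Theta^2\le M^2$. Hence
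$$\sup_t|I_t^{\rm high}|^2\le\big(2E'[\bar\Theta\,\sup_t|Z_t|]\big)^2\le4M^2\,E'\sup_t|Z_t|^2.$$
We take expectations and apply (4.9). ∎

### 4.4. The low frequencies

*Proof of Proposition 4.2.* Put $N'=\tau^{-1/16}$. For smooth $\psi$, equation (1.3) gives
$$\frac d{dt}\langle\omega_t,\psi\rangle=\langle\omega_t,v_t\cdot\nabla\psi\rangle+b_t(\psi),\qquad|b_t(\psi)|\le C(1+\|f_t\|_2)\|\psi\|_{C^2}.\tag{4.10}$$
For $|k|,|l|\le N'$, Hypothesis 1 gives
$$\|D_k\varphi\|_{C^1}\le C,\qquad\|D_k\varphi\|_{C^2}+\|D_lD_k\varphi\|_{C^2}\le CN'^2.$$

We have $\eta_k\,ds-dW_k=-dy_k$. After an integration by parts, the $k$-th summand of $I_t^{\rm low}$ becomes
$$-\big[y_k\langle\omega,D_k\varphi\rangle\big]_0^t+\int_0^ty_k\,b_s(D_k\varphi)\,ds+\int_0^ty_k\langle\omega,v^{>N'}\cdot\nabla D_k\varphi\rangle\,ds+\sum_{|l|\le N'\wedge L}A^{kl}_t,\tag{4.11}$$
where
$$A^{kl}_t=\int_0^t\big(y_k\eta_l-\tfrac12\delta_{kl}\big)G^{kl}\,ds,\qquad G^{kl}=\langle\omega,D_lD_k\varphi\rangle.$$
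By Lemma 2.1 and Hölder's inequality, the first three terms of (4.11) have norms $\|\cdot\|_*$ at most $C\tau^{1/4}$, $C\tau^{1/2}N'^2$ and $CN'^{-\gamma}$, respectively.

For the last term, Itô's formula gives
$$\big(y_k\eta_l-\tfrac12\delta_{kl}\big)ds=\frac{\tau_k}{\tau_k+\tau_l}\big(y_l\,dW_k+y_k\,dW_l-d(y_ky_l)\big).$$
A second integration by parts yields
$$A_t^{kl}=\frac{\tau_k}{\tau_k+\tau_l}\Big(\int_0^tG^{kl}(y_l\,dW_k+y_k\,dW_l)-\big[y_ky_lG^{kl}\big]_0^t+\int_0^ty_ky_l\,\dot G^{kl}\,ds\Big).$$
Here $|G^{kl}|\le C$, and $|\dot G^{kl}|\le CN'^2(1+\|v\|_\infty+\|f\|_2)$ by (4.10). Doob's inequality and Lemma 2.1 then give $\|A^{kl}\|_*\le C\tau^{1/2}N'^2$.

Summing over $l$ and $k$, we obtain
$$\|I^{\rm low}\|_*\le CN^2\big(\tau^{1/4}+N'^{-\gamma}+\tau^{1/2}N'^4\big)\le CN^2\tau^{\gamma/16}.\qquad∎$$

### 4.5. Proof of the approximation results

*Proof of Theorem 1.2.* Proposition 2.2 shows that $\omega^{\tau,\nu,L}\in\mathcal A$. Take $N=\min(L,\tau^{-\gamma/48})$. By (4.1), (4.2) and Propositions 4.1 and 4.2,
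$$\mathcal N[\omega^{\tau,\nu,L}]\le C\big(\nu+L^{-\alpha}+\tau^{\alpha\gamma/48}+\tau^{\gamma/48}\big).$$
Since $\alpha\gamma/48=\delta_0$, this is the claim. ∎

*Proof of Theorem 1.3.* Uniqueness follows from Theorem 1.1.

Let $(\tau_n,\nu_n,1/L_n)\to0$, and let $\omega^n,u^n$ be the corresponding solutions of (1.3). By Theorems 1.1 and 1.2, $(u^n)$ is a Cauchy sequence in $L^2(\Omega;C([0,T];L^2))$. Call its limit $u$, and put $\omega=\operatorname{curl}u$. The uniform $L^p$ bound shows that $\omega\in\mathcal A$.

Along a subsequence, almost surely and for every $t$, we have $\omega^n_t\to\omega_t$ weakly and $u^n_t\to u_t$ strongly in $L^2$. The time integrals in the defect therefore converge, by bounded convergence. For the stochastic integrals, note that
$$\langle\omega^n_t-\omega_t,D_k\varphi\rangle^2\le4M^2\|D_k\varphi\|_2^2,$$
and the right-hand side is summable in $k$. Dominated convergence and Doob's inequality give their convergence in $\|\cdot\|_*$.

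Hence $\mathcal N[\omega]=0$, and (1.4) follows from Theorems 1.1 and 1.2. Finally, if $v^n$ is the field driving $\omega^n$, then (1.3) gives
$$\int_0^t\langle\omega^n,v^n\cdot\nabla\varphi\rangle\,ds=R^{\omega^n}_t(\varphi)+\sum_k\int_0^t\langle\omega^n,D_k\varphi\rangle\,dW_k+(\kappa-\nu_n)\int_0^t\langle\omega^n,\Delta\varphi\rangle\,ds.$$
This proves (1.5) along the subsequence. The original sequence was arbitrary, so (1.5) holds in general. ∎

*Proof of Corollary 1.4.* The velocities $u^{\tau,\nu,L}$ are bounded in $L^\infty(0,T;H^1)$. By (1.3) and (2.4), their time derivatives are bounded in $L^2(\Omega\times(0,T);H^{-1})$, uniformly in $\nu$. The Aubin–Lions–Simon lemma gives tightness.

By Skorokhod's representation theorem, we may assume that the convergence in law holds almost surely. The velocities and the driving fields then converge strongly, while the vorticities are bounded and converge weakly in $L^2$ at each time. We can thus pass to the limit in the weak form of (1.3) and in (1.4). ∎

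## 5. Appendix A: classical inequalities

For mean-zero functions on $\mathbb T^2$, the Sobolev and Calderón–Zygmund inequalities read
$$\|w\|_{2/(1-s)}\le C_s\|w\|_{H^s}\quad(0\le s<1),\qquad\|\nabla K\omega\|_p\le C_p\|\omega\|_p\quad(1<p<\infty).\tag{A.1}$$

Wente's inequality [21] (see also [4]) states that $|\int\psi\det\nabla u|\le C\|\nabla\psi\|_2\|\nabla u\|_2^2$ for smooth, compactly supported $\psi$ and $u$ on $\mathbb R^2$. A partition of unity and the Poincaré inequality transfer it to the torus:
$$\|\det\nabla u\|_{H^{-1}}\le C\|\nabla u\|_2^2.\tag{A.2}$$

For probability measures $P,Q$ and measurable $F\ge0$, the entropy inequality is
$$\int F\,dP\le H(P\,|\,Q)+\log\int e^F\,dQ.\tag{A.3}$$

Finally, let $\beta$ be a finite-dimensional Brownian motion for some filtration, with law $\mathcal W$. Let $h$ be progressively measurable, and let $U$ be measurable at time zero. Föllmer's bound [11] is
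$$H\Big(\operatorname{Law}\big(U,\beta+\textstyle\int_0^\cdot h\,ds\big)\,\Big|\,\operatorname{Law}(U)\otimes\mathcal W\Big)\le\frac12E\int_0^T|h|^2ds.\tag{A.4}$$
We recall the proof. If $\int_0^T|h|^2ds$ is bounded, Girsanov's theorem gives a measure that is unchanged at time zero and makes $\beta+\int h\,ds$ a Brownian motion. The entropy of the original measure with respect to it equals the right-hand side of (A.4), and entropy does not increase when we pass to laws. The general case follows by stopping and lower semicontinuity.

## 6. Appendix B: the multiplier estimate

*Proof of Lemma 3.1.* We first treat $m_\infty(\xi)=|\xi|^{-2}$. Put $e=\xi/|\xi|$. Pairing $k$ with $-k$ gives
$$|\xi|^{2\alpha}\mathcal Jm_\infty(\xi)=|\xi|^{-2}\sum_kG_e(k/|\xi|),\tag{B.1}$$
where
$$G_e(y)=\frac{(y^\perp\cdot e)^2}{|y|^{4+2\alpha}}\Big(\frac1{2|e+y|^2}+\frac1{2|e-y|^2}-1\Big),$$
and $G_e=0$ at $0$ and $\pm e$. The last factor is $O(|y|^2)$ near the origin, and $|y^\perp\cdot e|\le|e\pm y|$. Hence
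$$|G_e(y)|\le C\min\big(|y|^{-2\alpha},|y|^{-2-2\alpha}\big),$$
which is integrable on $\mathbb R^2$.

The right-hand side of (B.1) is the integral of a step function that obeys the same bound. Along any sequence with $|\xi|\to\infty$ and $e$ convergent, dominated convergence shows that it tends to $\int G_e$. This integral does not depend on $e$.

The Fourier series of the Poisson kernel gives
$$\int_0^{2\pi}\frac{\sin^2\theta}{1\pm2r\cos\theta+r^2}\,d\theta=\pi\min(1,r^{-2}).$$
In polar coordinates, therefore,
$$\int_{\mathbb R^2}G_e=-\pi\int_1^\infty r^{-1-2\alpha}(1-r^{-2})\,dr<0.$$
Thus $\mathcal Jm_\infty(\xi)\le-c|\xi|^{-2\alpha}$ for all but finitely many $\xi$. It follows that, for every $\xi\in\mathbb Z^2_0$,
$$\mathcal Jm_\infty(\xi)\le-c|\xi|^{-2\alpha}+C|\xi|^{-2}.\tag{B.2}$$

It remains to estimate $\mathcal J\mu$, where $\mu=m_\infty-m_\Lambda$. This function is smooth on $\mathbb R^2$ and satisfies
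$$0\le\mu(\xi)\le|\xi|^{-2},\qquad|\nabla^2\mu(\xi)|\le C(\Lambda+|\xi|)^{-4}.$$
Let $\ell=\Lambda+|\xi|$. For the modes $|k|\le\ell/2$, we pair $k$ with $-k$ and use Taylor's formula. Their contribution to $|\mathcal J\mu(\xi)|$ is at most
$$C|\xi|^2\ell^{-4}\sum_{|k|\le\ell/2}|k|^{-2\alpha}\le C\ell^{-2\alpha}.$$
For the other modes, we use $j(k,\xi)\le|k|^{-2-2\alpha}\min(|\xi|,|\xi+k|)^2$. Their contribution is at most
$$2\sum_{|k|>\ell/2}|k|^{-2-2\alpha}\le C\ell^{-2\alpha}.$$
Hence $|\mathcal J\mu|\le C\Lambda^{-2\alpha}$. Together with (B.2), this proves the lemma. ∎
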